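\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}

\title{Polar Roots and the Lipschitz Rigidity of Plane Map Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=(f,g)$ be a finite holomorphic germ from the plane to the plane. We ask which of its coefficients survive bi-Lipschitz changes of the source and the target. For every $F$, the initial polynomials on the straight bars of its tree model are invariants up to a logarithmic spiral. If the sheets of $F$ form a curved web, they are invariants outright, and so are the points at which the polar roots climb.

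Two classification theorems follow (\S\ref{Results}). Outside three explicit families, a quasihomogeneous germ with unequal weights is rigid: among quasihomogeneous germs, its bi-Lipschitz type determines its analytic type up to complex conjugation. For semi-quasihomogeneous germs with weights $(h,1)$ and an ample initial part, the bi-Lipschitz classification is exactly the analytic classification of the terms of order less than $h-1$, again up to conjugation.
\end{abstract}

\maketitle

Let $F=(f,g):(\C^2,O)\to(\C^2,O)$ be a finite holomorphic germ, with coordinates $(x,y)$ in the source and $(u,v)$ in the target. Write
\[
J=f_yg_x-f_xg_y,\qquad \Delta=F(\{J=0\}),\qquad C=F^{-1}(\Delta).
\]

\begin{defn}
Two germs are \emph{bi-Lipschitz equivalent}, $F\sim G$, if $\Psi\circ F=G\circ\Phi$ for germs of bi-Lipschitz homeomorphisms $\Phi,\Psi$ of $(\C^2,O)$. They are \emph{analytically equivalent} if $\Phi,\Psi$ can be taken biholomorphic. We write $\bar G$ for the germ obtained by conjugating the coefficients of $G$. Always $G\sim\bar G$.
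\end{defn}

Kuo and Parusi\'nski \cite{KP} located the Newton-Puiseux roots of $J$, the polar roots, by means of a tree model. The points where these roots climb a bar depend on the coefficients of $f$ and $g$, whereas the invariants extracted from them in \cite{KP} are discrete. We shall see that the points themselves are metric invariants of $F$.

For one function, Henry and Parusi\'nski \cite{HP} found that bi-Lipschitz right equivalence has moduli, and quasihomogeneous, non-homogeneous functions are rigid (\cite{FR}, \cite{CF}). For maps, the freedom to change the target makes invariants harder to find. Bi-Lipschitz contact equivalence has no moduli \cite{RV}, and sufficient conditions for $F\sim G$ are given in \cite{CSS}. The first continuous invariant of finite germs is recent. Fernandes \cite{F} showed that the limit ratio of $|F|$ along two tangent critical branches with tangent images is preserved. This is the closest earlier work.

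\smallskip
Our results fall into two groups. Theorems S and W concern arbitrary finite germs; they replace the ratios of \cite{F} by whole polynomials with marked points. Theorems Q and J are classifications, for quasihomogeneous and for semi-quasihomogeneous germs.

\emph{The source of rigidity is absent in the one function case.} In a thin horn around the $y$-axis, a Lipschitz map nearly preserves the slices $y=\text{const}$. Each sheet of $F$ pushes these slices forward to a foliation of the target, and $\Psi$ must nearly preserve all these foliations at once. Three of them form a web. That webs make homeomorphisms rigid is an idea of Dufour \cite{D} and Nakai \cite{N}. Here the web is preserved only approximately, and the size of the error decides exactly how many terms of $F$ are invariants.

\smallskip
\noindent{\bf Conventions:} Objects attached to $G$ carry a tilde. Fractional powers of $y$ are regarded as functions of $\log y$. We write $X\asymp Y$ if $|X/Y|$ is bounded away from $0$ and $\infty$. The maps $\Phi,\Psi$ are not assumed subanalytic.

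\section{The tree model $T(F,L)$.}\label{Tree}

Take a tangent line $L$ of $C$, and linear coordinates with $L=\{x=0\}$. Let $T(F,L)$ be the tree model (\cite{KL}, \cite{KP}) of the roots $x=\lambda(y)$ of the reduced curve $C$ which are tangent to $L$. Thus a \emph{bar} $B$ of \emph{height} $h>1$ consists of all the roots of the form
\[
\lambda(y)=\lambda_B(y)+zy^h+\cdots,
\]
where $\lambda_B$ is a fixed sum of terms of order less than $h$, provided at least two values of $z$ occur. These values are the \emph{trunk points} of $B$. Every root of $J$ is a root of $C$, so polar roots climb over $B$ only at trunk points.

Define $\nu=\nu(B)$ and a polynomial map $F_B:\C\to\C^2$, $F_B\not\equiv0$, by
\[
F(\lambda_B(y)+zy^h,y)=y^{\nu}F_B(z)+\cdots.
\]

\begin{defn}
We call $B$ \emph{straight} if $F_B(z)=\varphi_B(z)\,\mathbf e$, where $\mathbf e$ is a constant vector and $\varphi_B$ is a non-constant polynomial.
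\end{defn}

For instance, $B$ is straight if $f$ has lower order than $g$ on $B$ and some root of $f$ climbs over $B$.

\begin{defn}\label{curved}
Let $P(z,y)=(\lambda_B(y)+zy^h,y)$, with $z$ in a small disc. A nowhere zero holomorphic function $c(z)$ is a \emph{companion} of $B$ if, for some $\nu'>0$,
\[
P'(z,y)=y^{\nu'}\bigl(c(z)\,\mathbf e+o(1)\bigr),\qquad y\to0,
\]
where either
\begin{itemize}
\item[(i)] $F(P')=F(P)$ and $\mathbf e$ spans a tangent line of $C$, or
\item[(ii)] $P'=F(P)$ and $\mathbf e$ spans a tangent line of $\Delta$.
\end{itemize}
We call $L$ \emph{curved} if some bar of $T(F,L)$ has companions $c_2,c_3$, on the same disc, such that $1,\log c_2,\log c_3$ are linearly independent over $\C$.
\end{defn}

For $\tau\in\R$, the \emph{spiral} is $\sigma_\tau(w):=w|w|^{i\tau}$. It is a multiplicative bi-Lipschitz homeomorphism of $\C$, with inverse $\sigma_{-\tau}$.

\smallskip
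Now give $x,y,u,v$ rational weights $h,1,a,b$, where $h\ge1$ and $0<a\le b$. The \emph{dilations} are $t\cdot(x,y)=(t^hx,ty)$ and $t\cdot(u,v)=(t^au,t^bv)$. For a map $K$ between any of these planes put
\[
K_t(P):=t^{-1}\cdot K(t\cdot P).
\]
We say $K$ is \emph{quasihomogeneous} if $K_t=K$, has \emph{initial part} $K_0$ if $K_t\to K_0$ as $t\to0$, and has \emph{order} $\ge e$ if $K_t=O(t^e)$. A holomorphic automorphism is \emph{weighted} if it has an invertible initial part.

\begin{example}\label{qh}
Let $F$ be quasihomogeneous, $h>1$, and put $\varphi(z)=f(z,1)$, $\psi(z)=g(z,1)$. These polynomials are coprime, and $\deg F=ab/h$. There is at most one bar. It lies over $L=\{x=0\}$, its height is $h$, and $\nu=a$. We have $F_B=(\varphi,0)$ if $a<b$, and $F_B=(\varphi,\psi)$ if $a=b$. Each conjugate of $y$ over $\C(f,g)$ has the form $y\,c(z)$, and $c$ is a companion. If $h=1$ there are no bars.
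\end{example}

\section{The main results.}\label{Results}

\noindent{\bf Theorem S.} {\em Let $F\sim G$, and let $L$ be a tangent line of $C$. After replacing $G$ by $\bar G$ if necessary, there are a tangent line $\tilde L$ of $\tilde C$, a height-preserving isomorphism $B\mapsto\tilde B$ of $T(F,L)$ onto $T(G,\tilde L)$, and $\tau\in\R$, with the following property. If $B$ is straight then so is $\tilde B$, and
\[
\varphi_{\tilde B}\circ k=\mathrm{const}\cdot\sigma_\tau\circ\varphi_B
\]
for a homeomorphism $k$ of $\C$ carrying each trunk point of $B$ to the corresponding one of $\tilde B$.}

\medskip
\noindent{\bf Theorem W.} {\em If $L$ is curved, then in Theorem S one can take $\tau=0$ and every $k$ affine.}

\begin{cor}
Let $L$ be curved. On every straight bar, the configuration of the points at which the roots of $J$ climb, with their multiplicities, is a bi-Lipschitz invariant up to affine maps and conjugation.
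\end{cor}

We turn to quasihomogeneous germs with $h>1$. Let $p(x,y)$ denote a quasihomogeneous polynomial with $p(x,0)=x^n$, $n\ge1$, so of weight $nh$. Write $p(z)=p(z,1)$. After a quasihomogeneous change of $x$ we may assume that $p(z)$ has no term $z^{n-1}$.

\begin{defn}
We call $F$ \emph{exceptional} if quasihomogeneous automorphisms of the source and the target bring it to one of the forms
\begin{itemize}
\item[(E1)] $(y^m,\,p)$, \quad $m\le nh$;
\item[(E2)] $(p,\,y^m)$, \quad $m>nh$;
\item[(E3)] $(y^mp,\;y^{mj}+p^j)$, \quad $m=nh$, $j\ge2$.
\end{itemize}
\end{defn}

By Riemann's existence theorem there are a unique monic polynomial $p_\tau$ of degree $n$ with no term $z^{n-1}$, and a unique homeomorphism $k$ of $\C$, such that
\begin{equation}\label{ptau}
p_\tau\circ k=\sigma_\tau\circ p,\qquad k(z)/\sigma_\tau(z)\to1\quad(z\to\infty).
\end{equation}
By uniqueness, $k$ commutes with the roots of unity whose order divides the denominator of $h$. Hence $y^{nh}p_\tau(x/y^h)$ is again a polynomial. For $F$ of type (E2) or (E3), let $F^\tau$ be the germ obtained by putting it in place of $p$.

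\medskip
\noindent{\bf Theorem Q.} {\em Let $F$ be a finite quasihomogeneous germ with $h>1$, and $G$ a finite germ which is quasihomogeneous for any weights.
\begin{itemize}
\item[(i)] If $F$ is not exceptional, then $F\sim G$ if and only if $F$ is analytically equivalent to $G$ or to $\bar G$.
\item[(ii)] If $F$ is of type {\rm(E2)} with $p\ne x^n$, or of type {\rm(E3)}, then $F\sim G$ if and only if some $F^\tau$ is analytically equivalent to $G$ or to $\bar G$.
\item[(iii)] The germs of type {\rm(E1)} with given $h,m,n$ fall into finitely many bi-Lipschitz classes.
\end{itemize}}

\begin{defn}
A finite quasihomogeneous germ $F_0$, with $h>1$, is \emph{ample} if:
\begin{itemize}
\item[(A1)] away from $O$ it has only folds, and distinct fold points have distinct images;
\item[(A2)] every point other than $O$ has two regular preimages with $y\ne0$ at which the vectors $\partial F_0/\partial x$ are linearly independent;
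\item[(A3)] there is a critical point with $y\ne0$ and $\partial F_0/\partial x\ne0$.
\end{itemize}
\end{defn}

By the Mather-Gaffney criterion \cite{W}, (A1) says that $F_0$ is finitely determined. Condition (A2) says that two branches of $y$ always serve as local coordinates on the target. See Example \ref{corank} for a large supply.

\medskip
\noindent{\bf Theorem J.} {\em Let $F$ have an ample initial part. Let $G$ have, for some weights, a finite initial part satisfying {\rm(A1)}. Then $F\sim G$ if and only if the weights agree and there are weighted holomorphic automorphisms $\Phi,\Psi$ such that
\[
\Psi\circ F\circ\Phi^{-1}-G\qquad\text{or}\qquad \Psi\circ F\circ\Phi^{-1}-\bar G
\]
has order $\ge h-1$.}

\section{Lemmas.}\label{Lemmas}

Until Lemma \ref{straighten} inclusive, fix a bi-Lipschitz equivalence $\Psi\circ F=G\circ\Phi$.

Local degrees are topological. So $\Phi$ matches the branches of $C$ and $\tilde C$, and $\Psi$ those of $\Delta$ and $\tilde\Delta$. The multiplicities of $J$, and of the pull-back of a branch of $\Delta$, along a branch of $C$ are preserved.

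Take a sequence $t_n\to0^+$; we pass to subsequences freely. For $\nu>0$ the maps $t_n^{-\nu}\Phi(t_n^{\nu}\,\cdot)$ and $t_n^{-\nu}\Psi(t_n^{\nu}\,\cdot)$, with ordinary scalar multiplication, converge to bi-Lipschitz homeomorphisms of $\C^2$. These carry the tangent line of a branch onto that of its image \cite{S}.

Let $L$ go to $\tilde L$, and choose coordinates so that both are $\{x=0\}$. On $L$ the limit of $\Phi$, with $\nu=1$, is a bi-Lipschitz homeomorphism $y\mapsto\alpha(y)$. Replacing $G$ by $\bar G$ if necessary, we assume it preserves orientation. Write $\alpha(e^s)=e^{A(s)}$. Then $A$ is a bi-Lipschitz homeomorphism of $\C$, and
\begin{equation}\label{A}
A(s+2\pi i)=A(s)+2\pi i,\qquad \re(A(s)-s)\ \text{ is bounded}.
\end{equation}

Write $\Phi=(x',y')$. In a thin cone around $L$ we have $y'\asymp y$, and $\log(y'/y)$ has a continuous determination. Let $N$ be a common denominator of all the exponents involved. We choose the determination and the subsequence so that, at $y=t_ne^s$, it tends to $A(s)-s$ modulo $2\pi iN$. Near a bar $B$ we use the coordinates $(s,z)$ given by
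\[
y=t_ne^s,\qquad x=\lambda_B(y)+zy^h.
\]

\begin{lem}\label{limit}
The map $\Phi$ induces an isomorphism $T(F,L)\to T(G,\tilde L)$ preserving $h$ and $\nu$. Suppose $F_B$ is not constant. Then neither is $G_{\tilde B}$, and in the above coordinates $\Phi$ converges locally uniformly to a homeomorphism $(s,z)\mapsto(A(s),k_s(z))$ of $\C^2$. Each $k_s$ matches the trunk points, and
\begin{equation}\label{lim}
\Psi'\bigl(e^{\nu s}F_B(z)\bigr)=e^{\nu A(s)}\,G_{\tilde B}(k_s(z)),\qquad \Psi':=\lim t_n^{-\nu}\Psi(t_n^\nu\,\cdot).
\end{equation}
\end{lem}

\begin{proof}
By continuity, each root $\lambda$ determines a root $\tilde\lambda$ with $\Phi(\lambda(y),y)=(\tilde\lambda(y'),y')$. Compare the images of $(x,y)$ and $(\lambda(y),y)$. As $\Phi$ is Lipschitz and $\tilde\lambda$ has bounded derivative, $|x'-\tilde\lambda(y')|\le \mathrm{const}\,|x-\lambda(y)|$. By symmetry,
\[
x'-\tilde\lambda(y')\asymp x-\lambda(y).
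\]
So contact orders are preserved. Moreover the coordinate $z'_n(s,z)$ of the image point is locally bounded, uniformly in $n$. Since $|F|\asymp|G\circ\Phi|$ we get $\nu(B)\ge\nu(\tilde B)$, and equality by symmetry. Hence
\[
e^{\nu A(s)}G_{\tilde B}(z'_n(s,z))\longrightarrow\Psi'\bigl(e^{\nu s}F_B(z)\bigr)
\]
locally uniformly, and $G_{\tilde B}$ is not constant.

For large $n$, the image under $z'_n$ of a small ball is connected, and lies in a small neighbourhood of a fibre of $G_{\tilde B}$. That fibre is finite. So the $z'_n$ are equicontinuous. The same holds for the inverses, and the lemma follows from Ascoli's theorem.
\end{proof}

\begin{lem}\label{char}
Let $\Omega$ be a disc or $\C$, let $Q$ be holomorphic and nowhere zero on a disc $D$, and let $\nu>0$. Suppose two distributions satisfy
\[
w_2(\nu s+\zeta)=w(s)\,Q(\zeta)/\overline{Q(\zeta)}\qquad\text{on }\Omega\times D.
\]
Then either $w=0$ on $\Omega$, or $Q'/Q$ is a constant $\kappa$ and $w=\mathrm{const}\cdot e^{2i\nu\im(\kappa s)}$.
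\end{lem}

Indeed, $\nu\partial_\zeta-\partial_s$ and its conjugate annihilate the left side. Hence $\partial w=\nu(Q'/Q)(\zeta)\,w$ and $\db w=-\nu\overline{(Q'/Q)(\zeta)}\,w$ for every $\zeta\in D$.

\smallskip
Suppose $L$ is curved. Take companions $c_2,c_3$ as in Definition \ref{curved}, with exponents $\nu_2,\nu_3$. On a smaller disc, $\zeta=\log c_2$ is a coordinate and $\log c_3=\Gamma(\zeta)$ is not affine. We may assume that
\begin{equation}\label{Q}
Q:=(\nu_3-\nu_2\Gamma')/\Gamma'
\end{equation}
has no zeros or poles. It is not constant. Let $\mu=\db A/\partial A$ be the Beltrami coefficient of $A$.

\begin{lem}\label{beltrami}
Either $\mu=0$, or $\mu(s)=\mu_0\,e^{2i\im(\kappa s)}$ with $\kappa\ne0$. If $Q'/Q$ is not constant, then $\mu=0$.
\end{lem}

\begin{proof}
Let $P_1=P$, and let $P_2,P_3$ be the points defining $c_2,c_3$. Let $X_1,X_2,X_3$ be generic linear forms, evaluated at their images under $\Phi$ or $\Psi$. These images lie in a fibre product of copies of $G$ and of the identity of the target. This is a two-dimensional analytic germ, on which $X_1,X_2$ vanish together only at the origin. By the finite mapping theorem, a non-trivial analytic relation $R(X_1,X_2,X_3)=0$ holds on it.

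Let $R_0$ be the initial form of $R$ for the weights $1,\nu_2,\nu_3$. Put $y=t_ne^s$ and pass to the limit:
\[
R_0\bigl(e^{A(s)},e^{A_2(s_2)},e^{A_3(s_3)}\bigr)=0,\qquad s_2=\nu_2s+\zeta,\quad s_3=\nu_3s+\Gamma(\zeta).
\]
Here $X_1$ is scaled to equal $y$ on $\tilde L$, and $A_2,A_3$ are bi-Lipschitz homeomorphisms of $\C$, obtained like $A$ on the other two tangent lines.

The map $(A,A_2)$ is open and preserves null sets. So near almost every point $(s,s_2)$, the continuous function $A_3(s_3)$ is a holomorphic function of $A(s)$ and $A_2(s_2)$. In the coordinates $(s,s_2)$, the partial derivatives of $s_3$ are $p_1=\nu_3-\nu_2\Gamma'$ and $p_2=\Gamma'$. Vary $s$ and $s_2$ separately. We find that $A_2,A_3$ preserve orientation, and that their Beltrami coefficients satisfy, almost everywhere,
\[
\mu(s)=\mu_3(s_3)\,\bar p_1/p_1,\qquad \mu_2(s_2)=\mu_3(s_3)\,\bar p_2/p_2 .
\]
Thus $\mu_2(\nu_2s+\zeta)=\mu(s)\,Q/\bar Q$, where $s$ ranges over all of $\C$. Apply Lemma \ref{char}.
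\end{proof}

The next two lemmas concern a bar on which, outside a finite set of $z$,
\begin{equation}\label{key}
\tilde\ell(k_s(z))=A(s+\ell(z))-A(s),
\end{equation}
where $\ell,\tilde\ell$ are local branches of logarithms of non-constant algebraic functions. Call $z$ \emph{frozen} if $k_s(z)$ does not depend on $s$. Trunk points are frozen.

\begin{lem}\label{frozen}
If $L$ is curved and \eqref{key} holds, then $k_s$ agrees on the frozen points with an affine map.
\end{lem}

\begin{proof}
By \eqref{key}, $k_s$ is quasiconformal, with Beltrami coefficient $\mu(s+\ell)\,\overline{\ell'}/\ell'$. If $\mu=0$ it is affine.

Otherwise, by Lemma \ref{beltrami}, this coefficient is $\mu(s)\,\omega(z)$, where $|\omega|=1$ and $\omega$ does not depend on $s$. For $|\theta|<1$, let $k^\theta$ be the quasiconformal map of $\C$ with coefficient $\theta\omega$ which fixes two chosen trunk points. For each $z$, $k^\theta(z)$ is holomorphic in $\theta$ (Ahlfors-Bers \cite{AB}).

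Now $k_s=k\circ k^{\mu(s)}$, where $k$ is the affine map matching the two chosen points with their images. So for frozen $z$, the function $k^\theta(z)$ is constant on the circle $|\theta|=|\mu_0|$. It is therefore constant, equal to $k^0(z)=z$.
\end{proof}

Let $\Lambda$ be the group of those $c\in\C$ for which $\vartheta(c):=A(s+c)-A(s)$ is independent of $s$. It is closed, and $\vartheta$ is a continuous homomorphism. So $\vartheta$ extends to an $\R$-linear map. By \eqref{A}, $\vartheta(2\pi i)=2\pi i$. Applying \eqref{A} to the multiples of $c$ gives $\re\vartheta(c)=\re c$; this is the scaling argument of \cite{F}. We may therefore take
\[
\vartheta(c)=c+i\tau\re c,\qquad\tau\in\R .
\]
This defines $\tau$, independently of any bar.

\begin{lem}\label{straighten}
Let $\varphi,\tilde\varphi$ be non-constant polynomials and $\nu>0$. Suppose that $2\pi i/\nu\in\Lambda$, and that \eqref{key} holds with $\ell=\nu^{-1}\log\varphi$, $\tilde\ell=\nu^{-1}\log\tilde\varphi$. Then $\tilde\varphi\circ k=\sigma_\tau\circ\varphi$ for a homeomorphism $k$ which agrees with $k_s$ on the frozen points.
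\end{lem}

\begin{proof}
Equation \eqref{key} reads $\tilde\varphi\circ k_s=\beta_s\circ\varphi$, where $\beta_s(e^{\nu w})=e^{\nu(A(s+w)-A(s))}$ is a homeomorphism of $\C$. So $k_s$ matches the critical points, and by continuity these are frozen. If $z$ is frozen and $\varphi(z)\ne0$, then $\ell(z)\in\Lambda$.

The map $E=\vartheta^{-1}\circ(A-A(0))$ preserves orientation, fixes $0$, and commutes with $\Lambda$. We claim that it is isotopic to the identity through such maps. If $\Lambda$ contains a line, then $E$ commutes with translation along it and is increasing transversally, so linear interpolation will do. Otherwise $\Lambda$ is discrete. Then $E$ induces an orientation-preserving homeomorphism of the cylinder or torus $\C/\Lambda$ which is the identity on $\pi_1$. Such a map is isotopic to the identity \cite{FM}, and we correct the isotopy by translations to keep $0$ fixed.

Thus $\beta_0$ is isotopic to $\sigma_\tau$, by an isotopy which is constant at $0$ and at the values of $\varphi$ on frozen points. These include the critical values. Lift the isotopy, starting from $k_0$.
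\end{proof}

We next determine the quasihomogeneous germs for which $L$ is not curved.

\begin{lem}\label{exc}
Let $F$ be finite and quasihomogeneous, $h>1$.
\begin{itemize}
\item[(i)] If $F$ is not of type {\rm(E1)} or {\rm(E2)}, then $\Delta$ is not contained in one smooth branch, and $F$ has a bar.
\item[(ii)] If $F$ is not exceptional, then $L=\{x=0\}$ is curved.
\end{itemize}
\end{lem}

\begin{proof}
Let $D(u,v)$ be irreducible and quasihomogeneous. Either $D$ is a component of a quasihomogeneous automorphism, or $D=v^{a'}-cu^{b'}$ with $c\ne0$ and $a',b'\ge2$ coprime. In the second case $D\circ F$ is not a monomial. For otherwise the Mason-Stothers inequality would give
\[
\max(a'\deg\psi,\;b'\deg\varphi)\le\deg\varphi+\deg\psi,
\]
and $\varphi,\psi$ would both be constant. In particular, \emph{if some $D\circ F$ is a power of $y$, then $F$ is of type {\rm(E1)} or {\rm(E2)}.}

(i) If $\Delta$ lies in one smooth branch, $F$ is a cyclic covering. Its components are then, in suitable target coordinates, powers of quasihomogeneous coordinates. One of these coordinates is $y$.

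If there is no bar, we may assume $C\subset\{xy=0\}$. Then the branches of $\Delta$ are smooth, so there are at least two. Their pull-backs are coprime monomials, and one of them is a power of $y$.

(ii) Suppose $F$ is not of type (E1) or (E2), and $L$ is not curved. Work in the Galois closure of $\C(x,y)$ over $\C(u,v)$. Let $V$ be the $\Q$-vector space generated multiplicatively, modulo constants, by the conjugates of $y$, and also by $u$ if $a<b$. Let $V_0$ be its subspace of weight zero.

If $a<b$, then by (i) some branch of $\Delta$ is tangent to the $u$-axis, and $\varphi$ is a companion. So $V_0$ is spanned by companions. If two algebraic functions have proportional logarithmic derivatives, their residues show that the ratio is rational. Hence $\dim V_0\le1$, and the Galois group acts on $V$ trivially or through one reflection.

The norm of $y$ is a power of the equation $D$ of $F(\{y=0\})$. If the action were trivial, $D\circ F$ would be a power of $y$. So it is a reflection, and its invariants form a line. If $a<b$ this line contains $D$ and $u$, whence $D=u$. If $a=b$ then $D$ is linear, and we may take $D=u$.

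Some power $\xi$ of $y$ is quadratic over $\C(u,v)$, say $\xi^2-T\xi+cu^{l}=0$ with $T$ a quasihomogeneous polynomial. Here $T(0,v)\ne0$, since $f$ is not a power of $y$. So the square-free part $S$ of $T^2-4cu^l$ is monic in $v$, of even degree $2d\ge2$, and $\sqrt{S\circ F}\in\C[x,y]$.

The form $df\wedge dg/\sqrt{S\circ F}$ is holomorphic. Indeed, along a branch of $S\circ F=0$ the ramification index $e$ is even, and $e-1\ge e/2$. Its weight $a+b-db$ is therefore positive, and $d=1$. Completing the square, we get $S=v^2-4u^j$ with $j=2b/a\ge2$.

The polynomials $X_\pm=\frac12(g\pm\sqrt{S\circ F})$ are coprime, and $X_+X_-=f^j$. The element $\xi$ is a unit of the normal ring $\C[u^{\pm1},v,\sqrt S]=\C[u^{\pm1},X_+^{\pm1}]$. So $\xi^j$ is a Laurent monomial in $X_+,X_-$, and one of these, say $X_+$, is a multiple of a power of $y$. After scaling, $X_+=y^{mj}$, $f=y^mp$ and $X_-=p^j$. This is (E3).
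\end{proof}

\begin{lem}\label{build}
Let $r\ge1$ be rational and $\sigma=\sigma_\tau$. Let $k$ be a bi-Lipschitz homeomorphism of $\C$ commuting with the roots of unity whose order divides the denominator of $r$. Suppose $e=k-\sigma$ and $e=k^{-1}-\sigma^{-1}$ both satisfy $|e|+|z||De|=O(1)$. Then
\[
(x,y)\longmapsto\bigl(\sigma(y^r)\,k(x/y^r),\ \sigma(y)\bigr)
\]
is a germ of bi-Lipschitz homeomorphism.
\end{lem}

Indeed, the first component is single-valued and equals $\sigma(x)+\sigma(y^r)\,e(x/y^r)$. It extends continuously to $y=0$ and has bounded derivatives. The inverse has the same form.

\section{Proofs.}\label{Proofs}

\noindent{\em Proof of Theorems S and W.} Let $B$ be straight, $\varphi=\varphi_B$. In \eqref{lim} the left side fills a set of real dimension two, so $G_{\tilde B}$ takes its values in a line. Thus $\tilde B$ is straight, and
\[
\beta\bigl(e^{\nu s}\varphi(z)\bigr)=e^{\nu A(s)}\,\tilde\varphi(k_s(z))
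\]
for a homeomorphism $\beta$ of $\C$ fixing $0$. So $k_s$ matches the roots and the critical points, with multiplicities, and these are frozen.

There is a frozen point $z_0$ with $\varphi(z_0)\ne0$. Indeed, if all trunk points are roots, then $\varphi$ has two distinct roots, hence a non-zero critical value. Rescale $\varphi$ and $\tilde\varphi$ so that $\varphi(z_0)=\tilde\varphi(k_s(z_0))=1$. Then $\beta(e^{\nu s})=e^{\nu A(s)}$. Hence $2\pi i/\nu\in\Lambda$, and \eqref{key} holds with $\ell=\nu^{-1}\log\varphi$.

Theorem S now follows from Lemma \ref{straighten}. If $L$ is curved, Lemma \ref{frozen} gives an affine map matching the trunk points, and matching the roots of $\varphi$ and $\tilde\varphi$ with multiplicities. This is Theorem W. The corollary follows because the multiplicities of $J$ are preserved. \qed

\medskip
\noindent{\em Proof of Theorem Q.} In cases (i) and (ii), $F$ has a bar and $F_B$ is not constant. For (E2) this needs a word. The polynomial $p$ has a non-zero critical value $c$. As $nh/m\notin\Z$, the trunk points include the solutions of $p(z)=\varepsilon c$ for at least two roots of unity $\varepsilon$. In the other cases use Lemma \ref{exc}(i).

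Suppose $F\sim G$. By Lemma \ref{limit} and Example \ref{qh}, $G$ has the same $h$ and $a$. It has the same degree, hence the same $b$. On $\{y\ne0\}$ the maps $\Phi_{t_n}$ converge to the homeomorphism
\begin{equation}\label{Phiinf}
\Phi_\infty(ze^{hs},e^s)=\bigl(k_s(z)\,e^{hA(s)},\ e^{A(s)}\bigr).
\end{equation}
It carries fibres of $F$ to fibres of $G$, and conversely.

\smallskip
(i) By Lemma \ref{exc}, $L$ is curved. If $a<b$ the bar is straight, and Theorem W applies. If $a=b$, some conjugate $y\,c(z)$ of $y$ has $c$ non-constant. Since $\Phi_\infty$ respects fibres, \eqref{key} holds with $\ell=\log c$, and Lemma \ref{frozen} applies.

In both cases an affine map $k$ matches the trunk points. If $h\notin\Z$ it is linear, because both configurations have centroid $0$. So $k$ comes from a quasihomogeneous automorphism, and we may assume $k=\mathrm{id}$.

Let $a=b$. Then $\Delta$ contains two lines. The pull-backs of their equations are determined, up to constants, by trunk points and multiplicities. So $F$ and $G$ differ by a linear map of the target.

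Let $a<b$. We may assume $\tilde\varphi=\varphi$. On $y=1$ the Jacobian is, up to sign, $a\varphi\psi'-b\varphi'\psi$. Its roots and their multiplicities are the same for $G$. So, after scaling $\tilde g$,
\[
\tilde\psi=\psi+\gamma\varphi^{r},\qquad r=b/a,\quad\gamma\in\C .
\]
If $r\in\Z$ we are done. Otherwise let $D,\tilde D$ be the reduced equations, monic in $v$, of the parts of $\Delta,\tilde\Delta$ tangent to the $u$-axis. They are not constant, by Lemma \ref{exc}(i), and they correspond under $\Psi$, by \eqref{lim}. So $D\circ F$ and $\tilde D\circ G$ have the same divisor. This gives $D(1,v)=\tilde D(1,v+\gamma)$. As $r\notin\Z$, the roots of $D(1,v)$ have sum zero, and so do those of $\tilde D(1,v)$. Hence $\gamma=0$.

\smallskip
(ii) By what was just proved, $G$ is exceptional too. Consider two points of a fibre, with second coordinates $y_1,y_2$. For (E1) and (E2), $y_2/y_1$ is a root of unity. For (E3) there are two kinds of pairs:
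\[
y_2^m=\varepsilon y_1^m,\qquad\text{or}\qquad y_2^m=\varepsilon y_1^m\,p(z),\qquad \varepsilon^j=1 .
\]
Only for the second kind do the values $(y_1,y_2)$ fill an open set, and this property is preserved by \eqref{Phiinf}. Also $G_B$ is constant for type (E1) with $a<b$. So $G$ has the same type as $F$, with the same exponents.

For (E2), Theorem S gives $\tilde p=\mathrm{const}\cdot p_\tau$, up to scaling $z$. For (E3), pairs of the first kind give $2\pi i/m\in\Lambda$. Pairs of the second kind give \eqref{key} with $\ell=m^{-1}\log p$ and $\tilde\ell=m^{-1}\log(\varepsilon\tilde p)$. By Lemma \ref{straighten}, $\varepsilon\tilde p=p_\tau$ up to scaling $z$. In both cases $G$ is analytically equivalent to $F^\tau$.

Conversely, we show $F\sim F^\tau$. Take $k$ from \eqref{ptau}. A homeomorphism which lifts a bi-Lipschitz germ through $z\mapsto z^d$ is bi-Lipschitz, by the chain rule. Near infinity $p_\tau^{1/n}\circ k=\sigma\circ p^{1/n}$, where both $n$-th roots are $z+O(1/z)$. So Lemma \ref{build} applies, with $r=h$. It gives a bi-Lipschitz $\Phi$ with
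\[
y\circ\Phi=\sigma(y),\qquad p_\tau\circ\Phi=\sigma(p).
\]
For (E2) take $\Psi=(\sigma(u),\sigma(v))$. For (E3) define $k_1(w+1/w)=\sigma(w)+1/\sigma(w)$, and take
\[
\Psi(u,v)=\bigl(\sigma(u),\ \sigma(u^{j/2})\,k_1(v/u^{j/2})\bigr).
\]
This is bi-Lipschitz by the same lemma. As $\sigma$ is multiplicative, $\Psi\circ F=F^\tau\circ\Phi$.

\smallskip
(iii) Put $r=nh/m\ge1$, with denominator $d$. Let $Z(p)$ be the set of products of a critical value of $p$ with a $d$-th root of unity. Divide the space of all $p$ into finitely many connected manifolds along which $Z(p)$ moves smoothly, without collisions.

Take a path from $p$ to $\tilde p$ in one of them. The motion of $Z$ extends to a smooth, compactly supported isotopy of $\C$ commuting with the $d$-th roots of unity. Let $k_1$ be its end. Lifting it gives $k$ with $\tilde p\circ k=k_1\circ p$. Apply Lemma \ref{build}, with $\tau=0$, to $k$ with exponent $h$ in the source, and to $k_1$ with exponent $r$ in the target. We get $(y^m,p)\sim(y^m,\tilde p)$. \qed

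\section{Terms of order less than $h-1$.}\label{Jets}

We prove Theorem J. Put $\delta=h-1$. So far we have used only limits of $\Phi$. We now show that $\Phi$ itself is holomorphic along the horn, to almost the precision with which it preserves the slices.

\begin{lem}\label{hol}
Let $H$ be a half-plane $\re s<s_0$, and $D$ a disc. Let $\Gamma,\tilde\Gamma$ be holomorphic on $H\times D$, both tending uniformly to $\Gamma_0(\zeta)$ as $\re s\to-\infty$. Assume that $Q=(1-\Gamma_0')/\Gamma_0'$ has no zeros or poles, and that $Q'/Q$ is not constant.

Let $A$ be continuous on $H$ and satisfy \eqref{A}. Assume that the oscillation of $A(s)-s$ on unit discs tends to $0$ as $\re s\to-\infty$, and that, for $\zeta$ in a smaller disc,
\begin{equation}\label{web}
A(s+\Gamma(s,\zeta))-A(s)=\tilde\Gamma\bigl(A(s),\,A(s+\zeta)-A(s)\bigr)+O(e^{\delta\re s}).
\end{equation}
Then for each $\delta'<\delta$ there is a germ of biholomorphism $\theta$ of $(\C,0)$ with
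\[
e^{A(s)}=\theta(y)\bigl(1+O(|y|^{\delta'})\bigr),\qquad y=e^s.
\]
\end{lem}

\begin{proof}
Shrink the discs so that $\Gamma_0$ is injective and bounded. Let $\rho$ be a radial mollifier supported in the unit disc. Convolution with $\rho$ fixes holomorphic functions. Put
\[
M=|A-A*\rho|+|\db(A*\rho)|,\qquad d(X)=\sup_{\re s\le X}M(s).
\]
Then $d(X)\to0$ as $X\to-\infty$. Fix $R>4+\sup|\zeta|+\sup|\Gamma_0|$. We claim that for every $\epsilon>0$ there is $K$ with
\begin{equation}\label{decay}
d(X-R)\le\epsilon\,d(X)+Ke^{\delta X}\qquad(X\le-K).
\end{equation}

Suppose not. Then there are $X_n\to-\infty$ and $s_n$, with $\re s_n\le X_n-R$, such that
\[
d_n:=d(X_n)\ \ge\ M(s_n)\ >\ \epsilon\,d_n+n\,e^{\delta X_n}.
\]
On the disc $|s-s_n|<R$, subtract from $A*\rho$ the Cauchy transform of $\db(A*\rho)$. This gives $A(s_n+s)=A_n(s)+d_nb_n(s)$, with $A_n$ holomorphic and $b_n$ uniformly bounded.

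Insert this in \eqref{web} and expand to first order in $d_nb_n$. The derivatives of $\tilde\Gamma$ tend to $0$ and $\Gamma_0'$, and $e^{\delta X_n}=o(d_n)$. So, uniformly for $|s|<3$,
\begin{equation}\label{linear}
b_n\bigl(s+\Gamma(s_n+s,\zeta)\bigr)-(1-\Gamma_0')\,b_n(s)-\Gamma_0'\,b_n(s+\zeta)=E_n(s,\zeta)+o(1).
\end{equation}
Here $E_n$ collects the terms involving only $A_n$, divided by $d_n$. It is holomorphic, and it is bounded because the left side is.

Pass to a weak-$*$ limit $b$ of the $b_n$. Divide \eqref{linear} by $1-\Gamma_0'$ and integrate against a test function of $\zeta$. This expresses $b_n(s)$, up to $o(1)$, through smooth averages of $b_n$ and $E_n$. So $b_n\to b$ uniformly for $|s|\le2$.

In the limit of \eqref{linear},
\[
b(s+\Gamma_0)-(1-\Gamma_0')\,b(s)-\Gamma_0'\,b(s+\zeta)
\]
is holomorphic in $(s,\zeta)$. Put $w=\db b$, and apply $\db_\zeta$ and $\db_s$:
\[
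\overline{\Gamma_0'}\,w(s+\Gamma_0)=\Gamma_0'\,w(s+\zeta),\qquad (1-\overline{\Gamma_0'})\,w(s+\Gamma_0)=(1-\Gamma_0')\,w(s).
\]
Hence $w(s+\zeta)=w(s)\,Q/\bar Q$. By Lemma \ref{char}, $b$ is holomorphic for $|s|<3$. But then $M(s_n)/d_n\to0$, a contradiction. This proves \eqref{decay}.

Iterating \eqref{decay} with $\epsilon=\frac12e^{-\delta R}$ gives $d(X)=O(e^{\delta X})$. Regard $A*\rho-s$ as a function $U$ of $y=e^s$. Then $\db_yU=O(|y|^{\delta-1})$. We may assume $0<\delta'\notin\Z$. The Cauchy transform of $\db_yU$, less its Taylor polynomial at $0$, is a function $U_1=O(|y|^{\delta'})$ with $\db U_1=\db U$. The difference $U-U_1$ is holomorphic on a punctured disc and has bounded real part. So it extends to $0$. Take $\theta=y\,e^{U-U_1}$.
\end{proof}

\noindent{\em Proof of Theorem J: necessity.} By (A1), the curve $C$ of $F_t$ is, away from $O$, a small isotopy of that of $F_0$. So $F$ has the same bars as $F_0$; likewise for $G$. By (A2), $F_0$ is not of type (E1) or (E2). Thus $F$ has a bar, with $F_B$ non-constant. As in \S\ref{Proofs}, the weights of $F$ and $G$ agree. Every sequence $t_n\to0$ has a subsequence along which $\Phi_t$ converges on $\{y\ne0\}$ to a map \eqref{Phiinf}, matching the fibres of $F_0$ and $G_0$.

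\smallskip
\emph{Step 1: the limits are holomorphic.} Take a fold point as in (A3). Near its image, let $y_1,y_2$ be the branches of $y$ given by (A2), and let $y_3$ be one of the two branches which meet at the fold. Put $\zeta=\log(y_2/y_1)$, a local coordinate on the space of orbits, and $\Gamma_0=\log(y_3/y_1)$.

By (A3), $dy$ is non-zero on the kernel of $dF_0$. So $\Gamma_0=c+c'\sqrt{\zeta-\zeta_0}+\cdots$ with $c'\ne0$, and $Q=1/\Gamma_0'-1$ is branched at $\zeta_0$. In particular $Q'/Q$ is not constant. Restrict $\zeta$ to a small disc $D$ near $\zeta_0$ and not containing it.

By Lemma \ref{beltrami}, every limit $\alpha$ is holomorphic, hence linear. By \eqref{key}, with $\ell=\log(y_2/y_1)$, each $k_s$ is affine, and it is determined by the trunk points. So $\Phi_\infty$ is a quasihomogeneous automorphism. As it matches fibres, it induces one of the target, and the two carry $F_0$ to $G_0$.

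Only finitely many affine maps match two given finite sets of at least two points. So the possible $\Phi_\infty$ lie in finitely many cosets of the group of complex dilations. The set of limits of $\Phi_t$ is connected. After a fixed quasihomogeneous change we may therefore assume that $G_0=F_0$, and that every limit is a dilation.

\smallskip
\emph{Step 2: the coordinate $y$.} Now let $A(s)=\log y'(0,e^s)$, for $\Phi$ itself. Choose the determination so that $\Phi$ is close, at the scale $e^s$, to the dilation by $e^{A(s)-s}$. By Step 1, the oscillation of $A(s)-s$ on unit discs tends to $0$. Since $\Phi$ is Lipschitz,
\begin{equation}\label{slice}
\log y'(x,y)=A(\log y)+O(|y|^{\delta})\qquad\text{when }x=O(|y|^h).
\end{equation}

The three sheets of Step 1 persist for $F$ and for $G$. For $F$ they have
\[
\log y_1=s,\qquad\log y_2=s+\zeta,\qquad\log y_3=s+\Gamma(s,\zeta),
\]
and for $G$ likewise with $\tilde\Gamma$. Both $\Gamma$ and $\tilde\Gamma$ tend to $\Gamma_0$. As $\Phi$ carries the first triples to the second, \eqref{slice} gives \eqref{web}.

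The possible orders of holomorphic germs form a discrete set. Choose $\delta'<\delta$ larger than all those below $\delta$, and apply Lemma \ref{hol}. Composing $G$ with dilations and with an automorphism $(x,\theta(y))$, $\theta'(0)=1$, we obtain, locally uniformly on $\{y\ne0\}$,
\begin{equation}\label{normal}
\Phi_t\to\mathrm{id},\qquad y\circ\Phi_t=y+O(t^{\delta'}).
\end{equation}

\emph{Step 3: induction on the order.} Suppose $G_t-F_t=t^eK+o(t^e)$, with $0<e<\delta$. Near any point of the target other than $O$, (A2) gives coordinate systems $Y_t=(y_1,y_2)$ for $F_t$ and $\tilde Y_t$ for $G_t$. Here $t^{-e}(\tilde Y_t-Y_t)$ has a holomorphic limit. By \eqref{normal}, $\tilde Y_t\circ\Psi_t=Y_t+O(t^{\delta'})$. Hence
\[
\Psi_t=\mathrm{id}+t^e\eta+o(t^e),
\]
where $\eta$ is holomorphic on $\C^2\setminus O$ and $\eta_t=t^e\eta$. So $\eta$ is polynomial.

Define $\xi$, off the critical set, by $dF_0\cdot\xi=\eta\circ F_0-K$. Where $y\ne0$, $\xi$ is the limit of $t^{-e}(\Phi_t-\mathrm{id})$. By \eqref{normal} its $y$-component is zero.

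Let $P$ be a fold point. To first order, the discriminant of $G_t$ is displaced from that of $F_t$ by $t^eK(P)$, modulo the image of $dF_0(P)$. But $\Psi_t$ carries one discriminant onto the other. So $\eta\circ F_0-K$ lies in the image of $dF_0$ along the critical curve. The Jacobian of $F_0$ is reduced, so by Cramer's rule $\xi$ is holomorphic there. Thus $\xi$ is polynomial too.

Replace $G$ by $(\mathrm{id}+\eta)^{-1}\circ G\circ(\mathrm{id}+\xi)$. This raises the order of $G-F$ and preserves \eqref{normal}. After finitely many steps the order is at least $\delta$. \qed

\medskip
\noindent{\em Proof of Theorem J: sufficiency.} Let $G-F$ have order $\ge\delta$. We use weighted cut-off functions, as is usual (compare \cite{CSS}), taking care not to move $u$.

By (A1), the discriminants of $F_t$ and $G_t$ are $O(t^\delta)$-close away from $O$. If $u=0$ is a branch for $F_0$, then $\Delta$ and $\tilde\Delta$ each have a smooth branch asymptotic to it, a graph over the $v$-axis. Straighten both graphs by weighted automorphisms $(u-\theta(v),v)$. The order of $G-F$ remains $\ge\delta$.

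With $r=b/a$, the other roots of $\Delta$ and $\tilde\Delta$ are $v=\gamma_i(u)$ and $v=\tilde\gamma_i(u)$, where
\[
\gamma_i=c_iu^r+\cdots,\qquad\tilde\gamma_i-\gamma_i=O(|u|^{r+\delta/a}),
\]
and the $c_i$ are distinct. Take a smooth function $\chi$ with small support, equal to $1$ near $0$. Put
\[
\Psi(u,v)=\Bigl(u,\ v+\sum_i\chi\bigl(|v-\gamma_i(u)|/|u|^r\bigr)\bigl(\tilde\gamma_i(u)-\gamma_i(u)\bigr)\Bigr).
\]
Its derivative tends to the identity, so it is bi-Lipschitz, and $\Psi(\Delta)=\tilde\Delta$. On compact subsets of $\C^2\setminus O$ we have $\Psi_t=\mathrm{id}+O(t^\delta)$ in $C^1$, and $\Psi_t$ is holomorphic on a fixed neighbourhood of the discriminant of $F_0$.

On such sets there is a unique continuous $\Phi_t$, near the identity, with $G_t\circ\Phi_t=\Psi_t\circ F_t$. Away from the folds it is given by the implicit function theorem. Near a fold, $G_t$ and $\Psi_t\circ F_t$ are holomorphic double coverings with the same branch curve, so $\Phi_t$ is holomorphic. We have $\Phi_t=\mathrm{id}+O(t^\delta)$ in $C^1$; near the folds this follows from the maximum principle and Cauchy's estimates.

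By uniqueness the $\Phi_t$ come from one germ $\Phi$. It is a homeomorphism, whose inverse is the lift of $\Psi^{-1}$. Undoing the dilation gives
\[
D\Phi=\begin{pmatrix}1+o(1)&o(1)\\ t^{1-h}\,O(t^\delta)&1+o(1)\end{pmatrix}.
\]
Since $\delta=h-1$, this matrix and its inverse are bounded. So $\Phi$ is bi-Lipschitz. \qed

\section{What the ratios of $|F|$ do not see}\label{Examples}

The first two families are those for which moduli were found in \cite{F}. We can now classify them.

\begin{example}
Take $h=2$, $\lambda\ne0,1$, and
\[
F_\lambda=\bigl(x,\ 15x^2y-5(1+\lambda)xy^3+3\lambda y^5\bigr).
\]
It is shown in \cite{F} that $|\log|\lambda||$ is an invariant. The germ is not exceptional. On its bar, $\varphi=z$, and the polar roots climb at $1$ and $\lambda$. By Theorem W, $F_\lambda\sim F_{\lambda'}$ forces
\[
\lambda'\in\{\lambda,\ \lambda^{-1},\ \bar\lambda,\ \bar\lambda^{-1}\}.
\]
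The converse holds, by scaling and conjugation.
\end{example}

\begin{example}
Take $h=2$ and $F=(x^3+3txy^4+y^6,\ y^7)$, where $t\ne0$ and $4t^3\ne-1$. This is of type (E2). Let $\lambda$ be the ratio of the two critical values of $z^3+3tz+1$, defined up to inversion. It determines the analytic type, and $F^\tau$ has ratio $\lambda|\lambda|^{i\tau}$.

By Theorem Q, if $|\lambda|\ne1$ then $|\log|\lambda||$ is a complete invariant. If $|\lambda|=1$ the spiral acts trivially, and $|\arg\lambda|$ is a complete invariant. \emph{So the spiral in Theorem S cannot be omitted.}
\end{example}

\begin{example}\label{corank}
Take integers $h\ge4$, $d\ge2$, and a generic binary form $P_0$ of degree $d$. Let $F_0=(x,g_0)$, $g_0=yP_0(x,y^h)$, a germ of degree $n=dh+1$.

We claim that $F_0$ is ample. Condition (A1) is open, and holds for $g_0=y^n-nx^dy$. Condition (A3) is clear. Each point other than $O$ has at least $n-3$ regular preimages with $y\ne0$. The polynomial $\partial g_0/\partial x$ has degree $n-h$ in $y$, so it is not constant on them. This is (A2).

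By Theorem J, every germ with initial part $F_0$ is bi-Lipschitz equivalent to one of the form
\[
\Bigl(x,\ \sum_{e=0}^{h-2}y^{1+e}P_e(x,y^h)\Bigr),\qquad P_e(1,0)=0\ \text{ for }e\ge1,
\]
where the $P_e$ are forms of degree $d$. The normalisation is achieved by a change of $y$.

Modulo order $h-1$, a weighted automorphism of the target is diagonal, and one of the source replaces $y$ by a function of $y$ alone. So only diagonal maps preserve this form. Hence two such germs are bi-Lipschitz equivalent if and only if they differ by scalings of $x$, $y$ and $v$ (with $u$ scaled like $x$), and possibly by conjugation. There are exactly $d(h-1)-2$ complex moduli.
\end{example}

\section{Discussions}

\subsection{Collinear bars}
On a collinear bar, the tree $T(f,g)$ does not say where the polar roots climb \cite{KP}. Theorems S and W make no distinction between collinear and non-collinear bars. Moreover, one bar with independent companions rigidifies all the straight bars over the same tangent line. By Lemma \ref{exc}, this happens for every germ whose initial part is finite and not exceptional, since the companions of $F_0$ are companions of $F$.

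\subsection{What remains}
We have not classified all finite germs. The case $h=1$ is left aside, because the horn on which our argument rests is then absent. When there are several bars, each preserves its slices with its own precision $h(B)-1$. Theorem J shows what one ample bar contributes. How the conditions from different bars combine, and what is left of them when the web degenerates, remains open.

\end{document}
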